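\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\def\co{\colon\thinspace}
\newcommand{\spin}{\mathrm{Spin}^c}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Rational genus and the crossings of alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ni and Wu bounded Turaev's function $\Theta$ from below using the correction terms in Heegaard Floer homology. We evaluate their bound in closed form for the double branched cover of every non-split alternating link, and we bound $\Theta$ from above in terms of an arbitrary link diagram. For alternating diagrams the two bounds agree on all classes of order two, and on all classes if the diagram is arborescent. As a consequence we refine Tait's crossing number conjecture: an alternating diagram minimizes the number of times that a sublink passes over the remaining components. When the determinant is square-free, this remains true throughout the smooth concordance class. Moreover, a knot concordant to an alternating knot with square-free determinant and $c$ crossings has at least $c/5$ crossings.
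\end{abstract}

\section{Introduction}

Heegaard Floer homology gives lower bounds for the genus of surfaces in many settings. For rational homology spheres, such a bound was found by Ni and Wu \cite{NW}, who used it to prove that simple knots in lens spaces minimize the genus in their homology classes. In this paper we show that their bound is sharp in many more manifolds, and that for a double branched cover it counts the crossings of the branch set.

Let $K$ be a knot with meridian $\mu$ in a rational homology $3$--sphere $Y$. A {\it rational Seifert surface} for $K$ is a connected oriented surface $F$, properly embedded in the exterior of $K$, whose boundary curves run coherently along $K$ \cite{CG}. For $a\in H_1(Y;\Z)$, put
$$\theta(K)=\min_F\frac{-\chi(F)}{|[\partial F]\cdot[\mu]|},\qquad \theta(a)=\min_{[K]=a}\theta(K).$$
Turaev's function \cite{Tu} is $\Theta(a)=\max\{0,\theta(a)\}$. In terms of the correction terms $d(Y,\mathfrak s)$ of Ozsv\'ath and Szab\'o \cite{OSzAbGr}, the theorem of Ni and Wu \cite[Theorem~1.1]{NW} states that
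\begin{equation}\label{eq:NW}
1+\theta(a)\ \ge\ \Delta(a):=\max_{\mathfrak s\in\spin(Y)}\big\{d(Y,\mathfrak s+\mathrm{PD}(a))-d(Y,\mathfrak s)\big\}.
\end{equation}

Suppose now that $Y=\Sigma(L)$ is the double branched cover of a link $L\subset S^3$ with nonzero determinant, and that $D$ is a diagram of $L$. At each crossing $e$, the vertical arc joining the two strands lifts to a knot $c_e\subset Y$. For $x\in\R/\Z$, represented in $[0,1]$, write $\langle x\rangle=x(1-x)$. Using the linking form of $Y$, define
$$E_D(a)=\sum_e\big\langle \lk(a,c_e)\big\rangle ,$$
where $e$ runs over the crossings of $D$. The orientations of the $c_e$ do not matter.

\begin{thm}\label{thm:Formula}
Suppose that $D$ is a connected alternating diagram of $L$. Then $\Delta(a)=E_D(a)$ for every $a\in H_1(\Sigma(L);\Z)$.
\end{thm}

In the opposite direction, we construct knots and surfaces from any diagram, alternating or not. A diagram is {\it arborescent} if it is built from single crossings by tangle sums; see Subsection~\ref{subsect:Arb}.

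\begin{thm}\label{thm:Upper}
Suppose that $D$ is a diagram of a link $L$ with nonzero determinant, and $a\in H_1(\Sigma(L);\Z)$. Then
$$1+\theta(a)\le 5E_D(a).$$
If $2a=0$, or if $D$ is arborescent, then
$$1+\theta(a)\le E_D(a).$$
\end{thm}

\begin{cor}\label{cor:Sharp}
Suppose that $D$ is a connected alternating diagram of $L$. If $2a=0$, or if $D$ is arborescent, then equality holds in (\ref{eq:NW}), and
$$\Theta(a)=\max\{0,E_D(a)-1\}.$$
\end{cor}

For classes of order two, this determines the minimal genus of a nonorientable surface in each class of $H_2(\Sigma(L);\Z/2)$ for every non-split alternating link (Corollary~\ref{cor:Z2}). That genus was found for lens spaces by Bredon and Wood \cite{BW}, and correction terms were applied to it for certain closed $3$--braids in \cite{NW2}. For two-bridge links we obtain a closed formula for $\Theta$ on every lens space (Corollary~\ref{cor:Lens}).

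Theorem~\ref{thm:Upper} applies to every diagram of $L$, so (\ref{eq:NW}) also gives lower bounds for numbers of crossings. Tait conjectured that a reduced alternating diagram has the fewest crossings among all diagrams of the link. This was proved with the Jones polynomial by Kauffman, Murasugi and Thistlethwaite \cite{Ka,Mu,Th}. Our main application shows that the crossings between components are minimized on their own, however many self-crossings one is willing to add.

\begin{thm}\label{thm:Tait}
Suppose that $L$ is the union of disjoint sublinks $L_1$ and $L_2$, and that some alternating diagram of $L$ has $2n$ crossings between $L_1$ and $L_2$. Then in every diagram of $L$, the sublink $L_1$ passes over $L_2$ at least $n$ times and under $L_2$ at least $n$ times.

In particular, an alternating diagram minimizes the total number of crossings between distinct components.
\end{thm}

Let $c_{ij}$ be the number of crossings between $L_i$ and $L_j$. Applied to cables, as in \cite{LT}, the Jones polynomial controls the quantities $r^2c_{11}+rs\,c_{12}+s^2c_{22}$ for $r,s>0$. This does not bound $c_{12}$ alone, and to our knowledge Theorem~\ref{thm:Tait} is new.

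Unlike the Jones polynomial, correction terms behave well under concordance. Thus our bounds have four-dimensional versions.

\begin{thm}\label{thm:Conc}
Suppose that $D$ is a connected reduced alternating diagram of $L$, and that $\det L$ is not divisible by the square of an odd prime. Let $D'$ be a diagram of a link $L'$ which is smoothly concordant to $L$.

\noindent(a) If $D$ has $2n$ crossings between a sublink $L_1$ and its complement $L_2$, then the corresponding sublink $L_1'$ passes over $L_2'$ at least $n$ times in $D'$, and under it at least $n$ times.

\noindent(b) If $L$ is a knot and $D$ has $c$ crossings, then $D'$ has at least $c/5$ crossings. If $D'$ is arborescent, then it has at least $c$ crossings.
\end{thm}

Some hypothesis is needed here, since there are slice alternating knots of arbitrarily large crossing number. Earlier results in this direction are due to Levine and Zemke \cite{LZ}, who showed that a ribbon concordance starting at an alternating knot cannot decrease the crossing number, and to Cha \cite{Cha}, who bounded the crossing number from below by very small multiples of $\rho$--invariants.

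\begin{rem}
We do not know whether the factor $5$ can be removed from Theorem~\ref{thm:Upper}, or from its consequence $\Delta(a)\le5E_D(a)$. Removing it from the latter would show that alternating knots of square-free determinant minimize the crossing number in their concordance classes. We also make no progress on the uniqueness of genus minimizers in lens spaces, which is the link between $\Theta$ and the Berge Conjecture \cite{Ras,NW}.
\end{rem}

The paper is arranged as follows. Section~\ref{sect:prelim} collects what we need about singular surfaces, double branched covers and Goeritz lattices. Theorem~\ref{thm:Formula} is proved in Section~\ref{sect:Formula}. Section~\ref{sect:Upper} contains the three constructions which prove Theorem~\ref{thm:Upper}. In Section~\ref{sect:Appl}, we compute $\Theta$ and prove Theorems~\ref{thm:Tait} and~\ref{thm:Conc}.


\section{Preliminaries}\label{sect:prelim}

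Throughout, $Y$ is a rational homology sphere. We write $\varphi_a=\lk(a,\cdot)$, so that $a\mapsto\varphi_a$ identifies $H_1(Y;\Z)$ with $H^1(Y;\Q/\Z)$. Both $\theta$ and $\Delta$ take the same value on $a$ and $-a$; for $\Delta$ this follows from the conjugation symmetry of $d$. Consequently $\Delta$ does not depend on the orientation of $Y$, and overall signs in our identifications will play no role. Note that $\theta(0)=-1$, so Theorem~\ref{thm:Upper} is trivial when $a=0$.

\subsection{Singular spanning surfaces}

Let $J\subset Y$ be an oriented link. An {\it $N$--fold spanning surface} for $J$ is a piecewise linear map $F\to Y$ with the following properties. The surface $F$ is compact and oriented, and has no closed components. The preimage of $J$ is $\partial F$. Finally, $\partial F\to J$ is an orientation preserving covering map of degree $N$ over each component of $J$.

The map need not be an embedding. The chain $\frac1NF$ is a cycle with coefficients in $\Q/\Z$, and it is Poincar\'e dual to $\varphi_{[J]}$. This is how we will recognize the class $[J]$.

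\begin{lem}\label{lem:Singular}
If a knot $K$ has an $N$--fold spanning surface $F$, then $\theta(K)\le-\chi(F)/N$.
\end{lem}
\begin{proof}
Let $M$ be the exterior of $K$. Removing a collar of $\partial F$, we get a map $(F,\partial F)\to(M,\partial M)$. The group $H_2(M,\partial M)\cong\Z$ is generated by any rational Seifert surface, and the Thurston norm of $[F]$ is $N\max\{0,\theta(K)\}$; see \cite{CG}. By Gabai's theorem \cite[Corollary~6.18]{Ga}, the Thurston norm can be computed with singular surfaces. This proves the lemma when no component of $F$ is a disk.

Otherwise $\partial M$ is compressible by the Loop Theorem, so some rational Seifert surface is a disk. If it has degree $n$ over $K$, then $\theta(K)=-1/n$. The degree of every component of $F$ is a positive multiple of $n$. Hence $F$ has at most $N/n$ components, and $\chi(F)\le N/n$.
\end{proof}

\subsection{Crossing circles}\label{subsect:Circles}

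Let $\pi\co Y=\Sigma(L)\to S^3$ be the branched covering. Since $\det L\ne0$, every diagram $D\subset S^2$ of $L$ is connected, and its faces are disks. We color them black and white in checkerboard fashion.

Suppose that a circle in $S^2$ meets $D$ transversely in four points, and cap it off to a sphere in $S^3$. The preimage of this sphere is a torus $T$. The preimages of a white arc and of a black arc of the circle are curves $\omega,\beta\subset T$ which meet once, and so form a basis of $H_1(T)$.

This applies in particular to the boundary of a small ball $B_e$ around a crossing $e$. The preimage $V_e$ of $B_e$ is a solid torus with core $c_e$. We orient $\omega_e,\beta_e\subset\partial V_e$ so that both are homotopic to $c_e$ in $V_e$. Then $\omega_e-\beta_e$ is the meridian of $V_e$.

A sublink $L_1\subset L$ determines a character of $H_1(Y)$,
$$\varphi_{L_1}(\gamma)=\tfrac12\lk(\pi(\gamma),L_1)\in\Q/\Z ,$$
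where $\gamma$ is taken disjoint from $\pi^{-1}(L)$. We have $\varphi_{L_1}(c_e)=\frac12$ if exactly one strand at $e$ belongs to $L_1$, and $\varphi_{L_1}(c_e)=0$ otherwise. So $\varphi_{L_1}=0$ only if $L_1$ is empty or all of $L$. If $L$ has $\ell$ components, then $H^1(Y;\Z/2)$ has order $2^{\ell-1}$, so every character of order two arises in this way. If $\varphi_a=\varphi_{L_1}$, then
\begin{equation}\label{eq:Mixed}
E_D(a)=\tfrac14\,\#\{\text{crossings of $D$ between $L_1$ and $L\setminus L_1$}\}.
\end{equation}

\subsection{The Goeritz lattice}\label{subsect:Goeritz}

Suppose that $D$ is connected and alternating. Let $G$ be the graph with a vertex for each white face and an edge for each crossing, and orient its edges arbitrarily. Let $\mathcal E$ be the edge set. The {\it cut lattice} $C\subset\Z^{\mathcal E}$ consists of the coboundaries $\delta h$ of integer valued functions on the vertices. It is primitive, and its orthogonal complement is spanned by the cycles of $G$. If $P\co\R^{\mathcal E}\to C\otimes\R$ is the orthogonal projection, then the dual lattice is $C^*=P(\Z^{\mathcal E})$.

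The lattice $C$ is the Goeritz lattice of $D$. Up to sign, it is the intersection lattice of the double cover of $B^4$ branched over the pushed-in black surface \cite{GL}. Hence $H_1(Y)\cong C^*/C$, and the linking form is, up to sign, the inner product modulo $\Z$. The knot $c_e$ bounds the preimage of a disk which cuts across the band of the black surface at $e$, so it represents $\pm P(e)$. Therefore, if $y\in C^*$ represents $a$, then
\begin{equation}\label{eq:Coordinates}
y_e=y\cdot P(e)\equiv\pm\lk(a,c_e)\pmod\Z .
\end{equation}

The characteristic covectors of $C$ are the vectors $P\chi$, where $\chi\in\Z^{\mathcal E}$ has odd entries. Ozsv\'ath and Szab\'o \cite[Theorem~3.4]{OSzBr} identify $\spin(Y)$ with the set of characteristic covectors modulo $2C$, in such a way that adding $\mathrm{PD}(a)$ corresponds to adding $2y$. They prove that, for one of the orientations of $Y$,
\begin{equation}\label{eq:OS}
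d(Y,\mathfrak s)=\min_{\xi\in\mathfrak s}\frac{|\xi|^2-\mathrm{rank}\,C}4 .
\end{equation}


\section{The lower bound for alternating links}\label{sect:Formula}

We keep the notation of Subsection~\ref{subsect:Goeritz}. The following lemma is due to Greene \cite{Gr}. We include a short proof.

\begin{lem}\label{lem:Short}
Every class $\mathfrak s$ contains a vector $P\chi$ with $\chi\in\{\pm1\}^{\mathcal E}$, and every such vector attains the minimum in (\ref{eq:OS}).
\end{lem}
\begin{proof}
Among the vectors $\chi$ with odd entries and $P\chi\in\mathfrak s$, choose one of least length. Suppose that $|\chi_e|\ge3$ for some $e$. Orient $G$ by the signs of the entries of $\chi$. Then $e$ lies in a directed cycle or in a directed cut; let $v$ be its signed indicator vector. We have $P(\chi-2v)\in\mathfrak s$, and
$$|\chi-2v|^2=|\chi|^2-4\sum_{v_f\ne0}(|\chi_f|-1)<|\chi|^2 ,$$
a contradiction. For the second claim, if $\chi\in\{\pm1\}^{\mathcal E}$ and $v\in C$, then
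$$|P\chi+2v|^2-|P\chi|^2=4\sum_f(\chi_fv_f+v_f^2)\ge0 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Formula}]
For $\chi\in\{\pm1\}^{\mathcal E}$ and $y\in C^*$, we have
\begin{equation}\label{eq:Difference}
\tfrac14\big(|P\chi|^2-|P\chi-2y|^2\big)=\sum_e(\chi_ey_e-y_e^2).
\end{equation}
For a real number $t$, the quantity $|t|-t^2$ equals $\langle t\rangle$ if $|t|\le1$, and is negative otherwise.

Given $\mathfrak s$, choose $\chi\in\{\pm1\}^{\mathcal E}$ with $P\chi\in\mathfrak s+\mathrm{PD}(a)$. A shortest vector in $\mathfrak s$ has the form $P\chi-2y$, where $y$ represents $a$. By Lemma~\ref{lem:Short}, the left hand side of (\ref{eq:Difference}) is $d(Y,\mathfrak s+\mathrm{PD}(a))-d(Y,\mathfrak s)$. By (\ref{eq:Coordinates}), the right hand side is at most $E_D(a)$. So $\Delta(a)\le E_D(a)$.

For the reverse inequality, write a representative of $a$ as $\delta h$, where $h$ is a real function on the vertices. Replacing $h$ by its fractional part changes $\delta h$ by an element of $C$. So $a$ has a representative $y$ with $|y_e|<1$ for all $e$. Choose $\chi\in\{\pm1\}^{\mathcal E}$ with $\chi_ey_e=|y_e|$, and let $\mathfrak s$ be the class of $P\chi-2y$. By Lemma~\ref{lem:Short}, (\ref{eq:OS}) and (\ref{eq:Difference}),
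$$d(Y,\mathfrak s+\mathrm{PD}(a))-d(Y,\mathfrak s)\ge\sum_e(|y_e|-y_e^2)=E_D(a).\qedhere$$
\end{proof}


\section{Upper bounds for $\Theta$}\label{sect:Upper}

In this section $D$ is an arbitrary diagram of a link $L$ with nonzero determinant, and $a$ is a nonzero class in $H_1(Y)$, where $Y=\Sigma(L)$.

\subsection{Classes of order two}

\begin{prop}\label{prop:Two}
Suppose that $L$ is the union of disjoint nonempty sublinks $L_1,L_2$, and that $L_2$ passes over $L_1$ exactly $n$ times in $D$. Then $Y$ contains a closed connected embedded nonorientable surface of genus $n$ which is dual to $\varphi_{L_1}$. If $\varphi_a=\varphi_{L_1}$, then
$$1+\theta(a)\le\frac n2 .$$
\end{prop}
\begin{proof}
Put $L_1$ near height $1$ above the projection sphere $S^2$. Put $L_2$ near height $-1$, except that at each of the $n$ given crossings it rises in a narrow vertical arch over $L_1$. This does not change the diagram. Since $L$ is not split, $n\ge1$. The part of the $i$--th arch above $S^2$, together with a segment $s_i\subset S^2$, bounds a vertical disk $A_i$. These disks are disjoint, and $L_1$ meets each of them transversely in one point.

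The sphere $S^2$ meets $L$ only in the endpoints of the $s_i$, so $\pi$ is trivial over $S^2\setminus\bigcup s_i$. The closure $R$ of one sheet is a sphere with $n$ holes, bounded by the circles $\pi^{-1}(s_i)$. The surface $\pi^{-1}(A_i)$ has connected boundary $\pi^{-1}(s_i)$. The disk $A_i$ meets $L$ in an arc of its boundary and in one interior point, so $\chi(\pi^{-1}(A_i))=2-1-1=0$. Thus $\pi^{-1}(A_i)$ is a M\"obius band, and
$$S=R\cup\bigcup_i\pi^{-1}(A_i)$$
is a closed connected nonorientable surface of genus $n$.

To find its class, take a Seifert surface $Z$ for $L_1$ lying above $S^2$, in general position. Over the upper ball, the cover is trivial on the complement of $Z\cup\bigcup A_i$, and the two sheets are exchanged on crossing any of these surfaces. The mod $2$ boundary of the sheet which contains $R$ is therefore $S+\pi^{-1}(Z)$. Since $\pi^{-1}(Z)$ is dual to $\varphi_{L_1}$, so is $S$.

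Finally, let $K\subset S$ be a simple closed curve dual to $w_1(S)$. Cutting $S$ along $K$ gives a $2$--fold spanning surface for $K$ of Euler characteristic $2-n$. It follows that $[K]=a$, and $\theta(a)\le(n-2)/2$ by Lemma~\ref{lem:Singular}.
\end{proof}

\subsection{Arborescent diagrams}\label{subsect:Arb}

A diagram with $n\ge2$ crossings is {\it arborescent} if there are disjoint circles, each meeting it in four points, which cut $S^2$ into pieces of two kinds:

\noindent$\bullet$ disks in which the diagram is a single crossing;

\noindent$\bullet$ pairs of pants in which the diagram consists of six disjoint arcs, two joining each pair of boundary circles.

\noindent There are then $n$ disks, $n-2$ pairs of pants and $2n-3$ circles.

The circles give tori in $Y$, each with a basis $\omega,\beta$ as in Subsection~\ref{subsect:Circles}. These tori cut $Y$ into the solid tori $V_e$ and $n-2$ copies of $\Pi\times S^1$, where $\Pi$ is a pair of pants. Indeed, a piece of the second kind contains three rectangular regions of one color and two hexagonal regions of the other. The rectangles lift to vertical annuli, and a hexagon lifts to a section $\Pi$. In particular, on each boundary torus of $\Pi\times S^1$, the fiber and the boundary of the section are $\pm\omega$ and $\pm\beta$ in some order.

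Our surface will meet each torus in a standard way. Let $T$ be one of the tori, and let $u,v$ be $\pm\omega,\pm\beta$ in some order. Identify $T$ with $\R^2/\Z^2$ so that $u,v$ is the standard basis. For $i,j\in\{0,1\}$, let $\gamma_{ij}$ be the segment from $(0,0)$ to $(i-\frac12,j-\frac12)$. These are four arcs with the same initial point and the same terminal point. Given $\xi=tu+xv\in H_1(T;\Q/\Z)$ with $t,x\in[0,1]$, give $\gamma_{00},\gamma_{10},\gamma_{01},\gamma_{11}$ the weights
$$(1-t)(1-x),\qquad t(1-x),\qquad (1-t)x,\qquad tx .$$
We discard arcs of weight zero, and call the result the {\it standard system} for $\xi$.

The weights have sum $1$, and the weighted sum of the arcs is a cycle with coefficients in $\Q/\Z$ representing $\xi$. Up to isotopy of $T$, the system depends only on $\xi$. Indeed, changing the sign of $u$ replaces $t$ by $1-t$ and $i$ by $1-i$, while $t=0$ and $t=1$ give isotopic systems; the same holds for $v$. Reversing all the arcs gives the standard system for $-\xi$.

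\begin{prop}\label{prop:Arb}
If $D$ is arborescent, then $1+\theta(a)\le E_D(a)$.
\end{prop}
\begin{proof}
Let $Q$ be one of the pieces of $Y$. The dual of $\varphi_a|_Q$ lies in $H_2(Q,\partial Q;\Q/\Z)$, and its boundary gives a class $\xi_{Q,T}\in H_1(T;\Q/\Z)$ for each torus $T\subset\partial Q$. These classes have sum zero in $H_1(Q;\Q/\Z)$, and the two pieces adjacent to $T$ give opposite classes.

Let $N$ be the square of the order of $a$. In each piece we will construct some arcs of a knot $K$ and a collection of disks. The boundary of each disk will run alternately along arcs of $K$ and along arcs of the standard systems for the $\xi_{Q,T}$. In total, each arc of $K$ will be traversed $N$ times in its positive direction, and a standard arc of weight $p$ will be traversed $Np$ times. The interiors of the disks will miss $K$.

\vspace{5pt}\noindent{\it The solid tori.}
Let $Q=V_e$, and take $u=\omega_e$, $v=-\beta_e$, so that $u+v$ is the meridian. Then $\xi_{Q,T}=x(u+v)$, where $x\equiv\pm\lk(a,c_e)$. The curve $\gamma_{00}\cup\gamma_{11}$ bounds a meridian disk. Let $k$ be a diameter of this disk, running from the terminal point of the $\gamma_{ij}$ to their initial point. It divides the disk into half-disks $D_0$ and $D_1$, which we orient so that their boundaries are $\gamma_{00}+k$ and $\gamma_{11}+k$.

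The four arcs $\gamma_{ij}$ cut $T$ into two squares, and in each of them $\gamma_{00}$ and $\gamma_{11}$ are opposite sides. Attaching $D_0$ and $D_1$ to one square gives a disk $D_2$ whose boundary runs along $\gamma_{10},k,\gamma_{01},k$. Take $N(1-x)^2$ copies of $D_0$, $Nx^2$ copies of $D_1$, and $Nx(1-x)$ copies of $D_2$. These have the required boundary, and their number is $N(1-\langle x\rangle)$.

\vspace{5pt}\noindent{\it The pieces $\Pi\times S^1$.}
Let $f$ be the fiber, and let $s_1,s_2,s_3$ be the oriented boundary curves of $\Pi$. Since the three classes $\xi_{Q,T}$ have sum zero, they can be written as $ts_l+x_lf$, for $l=1,2,3$, where $t,x_l\in[0,1)$ and $m=x_1+x_2+x_3\in\{0,1,2\}$.

Cut $\Pi$ along three seams into hexagons $H_0$ and $H_1$. Orient $H_1$ like $\Pi$ and $H_0$ in the opposite way, so that they induce the same orientation on the seams. The arcs of $K$ are the seams in $\Pi\times\{0\}$.

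Choose a probability distribution on the triples $(j_1,j_2,j_3)\in\{0,1\}^3$ with sum $m$, such that $j_l$ has mean $x_l$. If $m=1$, let $j_l$ be the unique nonzero entry with probability $x_l$. If $m=2$, let $j_l$ be the unique zero entry with probability $1-x_l$. If $m=0$ there is only one triple. Independently, let $i\in\{0,1\}$ have mean $t$.

For each outcome $(i,j_1,j_2,j_3)$, take the graph of a map $H_i\to S^1$ which is zero on the seams and winds $j_1$, $j_2$ and $j_3-m$ times along the other three sides. Such a map exists because the total winding is zero. Use this disk with multiplicity $N$ times the probability of the outcome. The number of disks is $N$.

In the coordinates $(s_l,f)$ on the $l$--th torus, we may take their boundary arcs to be the segments from $(0,0)$ to $(i-\frac12,j_l)$, or to $(i-\frac12,j_3-m)$ when $l=3$. Sliding the terminal point along the fiber carries these to the arcs $\gamma_{ij_l}$. Since $i$ and $j_l$ are independent, the weights are those of the standard system.

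\vspace{5pt}\noindent{\it Gluing.}
After an isotopy near each torus, the two systems on it coincide and have opposite orientations. The pieces are arranged in a tree, and in each $\Pi\times S^1$ the seams join the three boundary tori cyclically. Hence the arcs of $K$ form a single knot. Along each standard arc, glue the disks on one side to those on the other by any bijection. We obtain an $N$--fold spanning surface $F$ for $K$. There are $N$ gluings on each torus, so
$$\frac{\chi(F)}N=\big(n-E_D(a)\big)+(n-2)-(2n-3)=1-E_D(a).$$

The character dual to $\frac1NF$ agrees with $\varphi_a$ on each of the tori. The curves on these tori generate $H_1(Y)$, so $[K]=a$. The proposition now follows from Lemma~\ref{lem:Singular}.
\end{proof}

\subsection{Arbitrary diagrams}

We may assume that $L$ lies in $S^2$ outside the balls $B_e$. Let $X$ be the complement in $Y$ of the interiors of the solid tori $V_e$. The preimage of $S^2$ cuts $X$ into four balls, two over the upper side of $S^2$ and two over the lower side. Fix one of the upper balls, $U$. Each face $v$ has two lifts, $v^+\subset\partial U$ and $v^-$, which we orient like $S^2$. One of the lower balls, $W_{\mathrm w}$, is adjacent to $v^-$ for white $v$ and to $v^+$ for black $v$. For the other one, $W_{\mathrm b}$, the colors are exchanged.

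The chain $\Sigma_v=v^+-v^-$ is a cycle in $(X,\partial X)$. At each corner of $v$ it has a boundary curve, which is $\pm\omega_e$ if $v$ is white and $\pm\beta_e$ if $v$ is black. Modulo $\partial X$, the sum of the $\Sigma_v$ over all white faces is the boundary of a combination of $U$ and $W_{\mathrm w}$. So this sum is null-homologous, and the two white corners at a crossing contribute opposite signs. The same holds for black faces.

\begin{lem}\label{lem:Faces}
Every class in $H_2(X,\partial X;\Z/N)$ is a combination of the $\Sigma_v$.
\end{lem}
\begin{proof}
The pair $(X,\partial X)$ has a cell structure consisting of the edges of $L$, the faces $v^\pm$ and the four balls. A chain $\sum(p_vv^++q_vv^-)$ is a cycle precisely when $p_v+q_v$ takes the same value on adjacent faces. This value is then constant. Subtracting a multiple of $\partial U=\pm\sum v^+$ makes it zero.
\end{proof}

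\begin{lem}\label{lem:Level}
Let $h$ be a function on the white faces with values in $\{0,\frac1N,\dots,\frac{N-1}N\}$, and write $\partial\sum h(v)\Sigma_v=\sum y_e\omega_e$. Then $N\sum h(v)\Sigma_v$ is represented by an embedded surface with $-\chi\le N\sum|y_e|$, whose boundary on $\partial V_e$ consists of $N|y_e|$ coherently oriented copies of $\omega_e$. It is a union of disks in $U$ and in $W_{\mathrm w}$, joined across black faces. The same holds with the colors exchanged.
\end{lem}
\begin{proof}
For $1\le j<N$, let $R_j\subset S^2$ be a thin neighborhood of the union of the white faces with $h\ge j/N$ and the crossing disks at which both white faces satisfy this inequality. We choose the $R_j$ nested. The curves $\partial R_j$ lie in black faces, except that they pass once through each crossing at which exactly one white face has $h\ge j/N$.

Cap these curves off with disjoint disks above and below $S^2$, and remove the balls $B_e$. Lift the upper disks to $U$ and the lower disks to $W_{\mathrm w}$. They match along the lifts $v^+$ of the black faces, and form a union of planar surfaces with one boundary curve for each crossing traversed. Pushing the disks onto $R_j$ shows that this surface, suitably oriented, represents $\sum_{h(v)\ge j/N}\Sigma_v$. Now take the union over $j$.
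\end{proof}

\begin{prop}\label{prop:General}
For every diagram $D$, we have $1+\theta(a)\le5E_D(a)$.
\end{prop}
\begin{proof}
Let $N$ be the order of $a$. By Lemma~\ref{lem:Faces}, the dual of $\varphi_a|_X$ is $\sum h_0(v)\Sigma_v$ for some function $h_0$ with values in $\frac1N\Z/\Z$. Choose $r,r'\in\frac1N\Z/\Z$. Let $h(v)\in[0,1)$ represent $h_0(v)+r$ if $v$ is white, and $h_0(v)+r'$ if $v$ is black. Modulo $\Z$, the class $\sum h(v)\Sigma_v$ is still dual to $\varphi_a|_X$. Write
$$\partial\sum_vh(v)\Sigma_v=\sum_e(y_e\omega_e+w_e\beta_e).$$
Here $y_e$ is the difference of the values of $h$ on the two white faces at $e$, and $w_e$ is the difference on the two black faces. Since $\varphi_a$ extends over $V_e$, we have $y_e\equiv-w_e\equiv\pm\lk(a,c_e)$ modulo $\Z$.

Call $e$ {\it balanced} if $y_e+w_e=0$. Otherwise $y_e+w_e=\pm1$, and $|y_e|+|w_e|=1$. Let $m$ be the number of unbalanced crossings. We first show that
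\begin{equation}\label{eq:Threshold}
1+\theta(a)\le\sum_{e\text{ balanced}}|y_e|+2m .
\end{equation}

Take the white and the black surface given by Lemma~\ref{lem:Level}. They meet only in $U$, where both consist of disks, so we may assume that they meet transversely in arcs. Their oriented sum is an embedded surface without closed components, with
$$-\chi\le N\sum_e(|y_e|+|w_e|).$$
It meets $\partial V_e$ in coherently oriented parallel curves representing $N(y_e\omega_e+w_e\beta_e)$. If $e$ is balanced, these are $N|y_e|$ meridians, and we cap them off with disks. If $e$ is unbalanced, we join them to $c_e$ by annuli, and orient $c_e$ accordingly. Let $F$ be the resulting surface, and let $J$ be the union of the $m$ unbalanced crossing circles. Then
$$-\chi(F)\le N\Big(\sum_{e\text{ balanced}}|y_e|+m\Big).$$

A closed component of $F$ would contain a meridian disk of some $V_e$, and would meet $c_e$ always with the same sign. This is impossible in a rational homology sphere. So $F$ is an $N$--fold spanning surface for $J$, embedded away from $J$. As $\frac1NF$ is dual to $\varphi_a$, we have $[J]=a$, and in particular $m\ge1$.

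Every component of $F$ reaches $J$. Thus two regions of $Y\setminus F$ which are adjacent across $F$ touch a common component of $J$. It follows that the components of $J$ can be connected by $m-1$ disjoint bands whose interiors miss $F$. Let $K$ be the oriented band sum. Attaching $N$ copies of each band to $F$ gives an $N$--fold spanning surface for $K$, of Euler characteristic $\chi(F)-N(m-1)$. Lemma~\ref{lem:Singular} now gives (\ref{eq:Threshold}).

It remains to average (\ref{eq:Threshold}) over independent uniform choices of $r$ and $r'$. Fix $e$, and let $x\in[0,1)$ be the residue of $y_e$. All the values $h(v)$ have the same mean, so $y_e$ and $w_e$ have mean zero. Hence $y_e$ equals $x$ with probability $1-x$, and $x-1$ with probability $x$. The variable $-w_e$ has the same distribution and is independent of $y_e$. The mean contribution of $e$ to (\ref{eq:Threshold}) is therefore
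$$(1-x)^2\cdot x+x^2\cdot(1-x)+2x(1-x)\cdot2=5\langle x\rangle .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Upper}]
By Propositions~\ref{prop:General} and~\ref{prop:Arb}, only the case where $a$ has order two remains. Write $\varphi_a=\varphi_{L_1}=\varphi_{L_2}$, where $L_2=L\setminus L_1$. After possibly exchanging the two sublinks, $L_2$ is on top in at most half of the crossings between them. The result follows from Proposition~\ref{prop:Two} and (\ref{eq:Mixed}).
\end{proof}


\section{Applications}\label{sect:Appl}

\subsection{Computations of $\Theta$}

\begin{proof}[Proof of Corollary~\ref{cor:Sharp}]
By Theorem~\ref{thm:Formula}, the inequality (\ref{eq:NW}) and Theorem~\ref{thm:Upper},
$$E_D(a)=\Delta(a)\le1+\theta(a)\le E_D(a).\qedhere$$
\end{proof}

\begin{cor}\label{cor:Z2}
Suppose that a connected alternating diagram of $L$ has $2n>0$ crossings between a sublink $L_1$ and its complement. Then the minimal genus of a closed connected nonorientable surface in $\Sigma(L)$ dual to $\varphi_{L_1}$ is $n$.
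\end{cor}
\begin{proof}
Proposition~\ref{prop:Two} gives such a surface of genus at most $n$. Let $\varphi_a=\varphi_{L_1}$. As at the end of the proof of that proposition, a surface of genus $g$ gives $1+\theta(a)\le g/2$. On the other hand, $\Delta(a)=n/2$ by Theorem~\ref{thm:Formula} and (\ref{eq:Mixed}).
\end{proof}

Levine, Ruberman and Strle \cite{LRS} proved that the bound $g\ge2\Delta(a)$ also holds for smooth surfaces in homology cobordisms. So the genus in Corollary~\ref{cor:Z2} cannot be lowered by passing to $\Sigma(L)\times[0,1]$.

\begin{cor}\label{cor:Lens}
Let $p>q>0$ be coprime. Run the Euclidean algorithm
$$r_0=p,\quad r_1=q,\quad r_{i-1}=a_ir_i+r_{i+1},\quad r_n=1,\quad r_{n+1}=0 .$$
There is a generator $g$ of $H_1(L(p,q))$ such that, whenever $\lk(a,g)=k/p$,
$$1+\theta(a)=\sum_{i=1}^na_i\Big\langle\frac{kr_i}p\Big\rangle .$$
\end{cor}
\begin{proof}
The standard diagram of the corresponding two-bridge link is alternating and arborescent, with twist regions of $a_1,\dots,a_n$ crossings. The crossing circles in the $i$--th region represent a single class $\pm g_i$. With suitable signs, the cut and cycle relations in the graph $G$ give $g_{i-1}=a_ig_i+g_{i+1}$, where $g_{n+1}=0$. Hence $g_i=r_ig_n$, and $g=g_n$ is a generator. Apply Corollary~\ref{cor:Sharp}.
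\end{proof}

By \cite{NW}, this formula gives the genus of every simple knot. That genus was previously described through the range of a sequence of $p$ partial sums \cite{Ras}; see \cite{GLu,GLL} for further work on these knots. Sums of the same shape appear in estimates for the discrepancy of rotations of the circle \cite{RS}.

\subsection{Crossings between components}

\begin{proof}[Proof of Theorem~\ref{thm:Tait}]
Each connected component of the alternating diagram represents a sublink of $L$, and any diagram of $L$ restricts to diagrams of these sublinks. So we may assume that the alternating diagram is connected and that $n>0$. Then $\det L\ne0$. Let $\varphi_a=\varphi_{L_1}$. By Theorem~\ref{thm:Formula} and (\ref{eq:Mixed}), $\Delta(a)=n/2$.

Suppose that $L_2$ passes over $L_1$ exactly $n'$ times in some diagram of $L$. By (\ref{eq:NW}) and Proposition~\ref{prop:Two},
$$\frac n2=\Delta(a)\le1+\theta(a)\le\frac{n'}2 .$$
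Exchanging $L_1$ and $L_2$ gives the other inequality.

For the last statement, sum over all sublinks $L_1$. A crossing between two distinct components is a crossing between $L_1$ and its complement for exactly half of them.
\end{proof}

\subsection{Concordance}

Suppose that $L$ and $L'$ are as in Theorem~\ref{thm:Conc}. Let $W$ be the double cover of $S^3\times[0,1]$ branched over a concordance between them, and put $Y=\Sigma(L)$, $Y'=\Sigma(L')$.

\begin{lem}\label{lem:Cobordism}
The manifold $Y'$ is a rational homology sphere, and $H_1(Y)\to H_1(W)$ is injective. If a character $H_1(W)\to\Q/\Z$ restricts to $\varphi_a$ on $Y$ and to $\varphi_{a'}$ on $Y'$, then $\Delta(a)\le\Delta(a')$.
\end{lem}
\begin{proof}
The exterior of the concordance has the homology of the exterior of either end. By the transfer sequence, the same holds modulo $2$ for the double covers. Hence $W$ is a $\Z/2$--homology cobordism; compare \cite{CaG}. In particular, $W$ and $Y'$ have the rational homology of $S^3$, and $H_2(W,Y)$ has odd order.

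Let $Z$ be the kernel of $H_1(Y)\to H_1(W)$, which therefore has odd order. If $z\in Z$, then a $2$--chain in $W$ bounded by $z$ is dual to a class in $H^2(W)\cong\mathrm{Hom}(H_1(W),\Q/\Z)$, and this class restricts to $\pm\varphi_z$ on $Y$. So the linking form vanishes on $Z$, and $|Z|^2$ divides $\det L$. By hypothesis, $Z=0$.

It follows that $H^2(W)\to H^2(Y)$ is onto, so every Spin$^c$ structure on $Y$ extends over $W$. For each $\mathfrak t\in\spin(W)$, the two ends have the same correction term \cite{OSzAbGr}. Choose $\mathfrak t$ so that $\mathfrak t|_Y$ attains the maximum defining $\Delta(a)$. Comparing $\mathfrak t$ with its translate by the given character, we get $\Delta(a)\le\Delta(a')$.
\end{proof}

To count all the crossings at once, we average over characters. The following finite analogue of Siegel's mean value formula gives each crossing the same weight.

\begin{lem}\label{lem:Average}
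Let $(i,j)$ be uniformly distributed among the pairs which generate $\Z/n$. For every nonzero $x\in\frac1n\Z/\Z$, the mean of $\langle ix\rangle$ is $\frac16$.
\end{lem}
\begin{proof}
Let $J(k)$ be the number of elements of order $k$ in $(\Q/\Z)^2$, and let $S(k)$ be the sum of $\langle x_1\rangle$ over these elements $(x_1,x_2)$. For every $m\ge1$,
$$\sum_{k\mid m}S(k)=m\sum_{l=0}^{m-1}\Big\langle\frac lm\Big\rangle=\frac{m^2-1}6,\qquad\sum_{k\mid m}J(k)=m^2 .$$
Since $S(1)=0$ and $J(1)=1$, induction gives $S(k)=J(k)/6$ for all $k>1$. If $x$ has order $k$, then $(ix,jx)$ is uniformly distributed among the elements of order $k$, because $SL_2(\Z)$ acts transitively on them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Conc}]
(a) We may assume that $n>0$. Half the linking number with the annuli bounded by $L_1$ defines a character of $H_1(W)$, which restricts to $\varphi_{L_1}$ and $\varphi_{L_1'}$. Let $a$ and $a'$ be the corresponding classes. If $L_2'$ passes over $L_1'$ exactly $n'$ times in $D'$, then Theorem~\ref{thm:Formula}, Lemma~\ref{lem:Cobordism}, (\ref{eq:NW}) and Proposition~\ref{prop:Two} give
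$$\frac n2=\Delta(a)\le\Delta(a')\le1+\theta(a')\le\frac{n'}2 .$$
The other inequality is symmetric.

\vspace{5pt}\noindent(b) The determinant of a knot is odd, so $\det L$ is square-free and $H_1(Y)$ is cyclic. By Lemma~\ref{lem:Cobordism}, there is a character $\psi$ of $H_1(W)$ which is injective on $H_1(Y)$. Let $n$ be its order.

Since $D$ is reduced, no edge $e$ of $G$ is a loop or a bridge. Thus $0<|P(e)|^2<1$, so $P(e)\notin C$, and $c_e$ is nonzero in $H_1(Y)$. Hence $\psi(c_e)\ne0$ for every crossing $e$ of $D$.

Let $\kappa=1$ if $D'$ is arborescent, and $\kappa=5$ otherwise. For $i\in\Z/n$, apply Theorem~\ref{thm:Formula}, Lemma~\ref{lem:Cobordism}, (\ref{eq:NW}) and Theorem~\ref{thm:Upper} to the character $i\psi$. We get
$$\sum_{e\text{ in }D}\big\langle i\psi(c_e)\big\rangle\ \le\ \kappa\sum_{e'\text{ in }D'}\big\langle i\psi(c_{e'})\big\rangle .$$
Average this inequality as in Lemma~\ref{lem:Average}. Each term on the left has mean $\frac16$, and each term in the sum on the right has mean $\frac16$ or $0$. So $D'$ has at least $c/\kappa$ crossings.
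\end{proof}


\begin{thebibliography}{99}

\bibitem{BW} G. Bredon and J. Wood, {\it Non-orientable surfaces in orientable $3$--manifolds}, Invent. Math. 7 (1969), 83--110.

\bibitem{CG} D. Calegari and C. Gordon, {\it Knots with small rational genus}, Comment. Math. Helv. 88 (2013), 85--130.

\bibitem{CaG} A. Casson and C. Gordon, {\it Cobordism of classical knots}, in: \`A la recherche de la topologie perdue, Progr. Math. 62, Birkh\"auser, 1986, 181--199.

\bibitem{Cha} J. C. Cha, {\it A topological approach to Cheeger--Gromov universal bounds for von Neumann $\rho$--invariants}, Comm. Pure Appl. Math. 69 (2016), 1154--1209.

\bibitem{Ga} D. Gabai, {\it Foliations and the topology of $3$--manifolds}, J. Differential Geom. 18 (1983), 445--503.

\bibitem{GL} C. Gordon and R. Litherland, {\it On the signature of a link}, Invent. Math. 47 (1978), 53--69.

\bibitem{Gr} J. Greene, {\it Lattices, graphs, and Conway mutation}, Invent. Math. 192 (2013), 717--750.

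\bibitem{GLL} J. Greene, S. Liang and J. Luecke, {\it Genus zero simple knots}, arXiv:2611.13440.

\bibitem{GLu} J. Greene and J. Luecke, {\it Fibered simple knots}, arXiv:2106.08485.

\bibitem{Ka} L. Kauffman, {\it State models and the Jones polynomial}, Topology 26 (1987), 395--407.

\bibitem{LRS} A. Levine, D. Ruberman and S. Strle, {\it Nonorientable surfaces in homology cobordisms}, Geom. Topol. 19 (2015), 439--494.

\bibitem{LZ} A. Levine and I. Zemke, {\it Khovanov homology and ribbon concordances}, Bull. Lond. Math. Soc. 51 (2019), 1099--1103.

\bibitem{LT} W. B. R. Lickorish and M. Thistlethwaite, {\it Some links with non-trivial polynomials and their crossing-numbers}, Comment. Math. Helv. 63 (1988), 527--539.

\bibitem{Mu} K. Murasugi, {\it Jones polynomials and classical conjectures in knot theory}, Topology 26 (1987), 187--194.

\bibitem{NW} Y. Ni and Z. Wu, {\it Heegaard Floer correction terms and rational genus bounds}, Adv. Math. 267 (2014), 360--380.

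\bibitem{NW2} Y. Ni and Z. Wu, {\it Correction terms, $\Z_2$--Thurston norm, and triangulations}, arXiv:1410.5342.

\bibitem{OSzAbGr} P. Ozsv\'ath and Z. Szab\'o, {\it Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003), 179--261.

\bibitem{OSzBr} P. Ozsv\'ath and Z. Szab\'o, {\it On the Heegaard Floer homology of branched double-covers}, Adv. Math. 194 (2005), 1--33.

\bibitem{Ras} J. Rasmussen, {\it Lens space surgeries and L-space homology spheres}, arXiv:0710.2531.

\bibitem{RS} L. Ro\c{c}adas and J. Schoi{\ss}engeier, {\it On the local discrepancy of $(n\alpha)$--sequences}, J. Number Theory 131 (2011), 1492--1497.

\bibitem{Th} M. Thistlethwaite, {\it A spanning tree expansion of the Jones polynomial}, Topology 26 (1987), 297--309.

\bibitem{Tu} V. Turaev, {\it A function on the homology of $3$--manifolds}, Algebr. Geom. Topol. 7 (2007), 135--156.

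\end{thebibliography}

\end{document}
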